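\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Perfect matching covers of cubic graphs\\ with a 2-factor of two circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
It is NP-complete to decide whether four perfect matchings can cover
the edges of a bridgeless cubic graph. We characterize the graphs for
which they can, among those having a 2-factor with at most two
circuits: the only obstruction is a Petersen brick. The same condition
decides whether the graph has a cycle cover of length $\frac43m$,
where $m$ is its number of edges. In particular, the Petersen graph is
the only cyclically 4-edge-connected exception. This fails for three
circuits.

We also prove the Berge--Fulkerson conjecture when the two circuits
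are joined by exactly five edges, whatever their chords. More
generally, if exactly five edges leave each circuit of a 2-factor,
then the complementary perfect matching extends to a Berge--Fulkerson
cover if and only if contracting the circuits gives a 5-edge-colorable
graph.
\end{abstract}

\noindent\textit{Keywords: Berge--Fulkerson conjecture, perfect
matchings, Petersen graph, tight cuts, shortest cycle cover.}

\section{Introduction}\label{sec:intro}

Graphs are finite and loopless, and may have parallel edges. Cubic
graphs are connected, and a \emph{circuit} is a connected 2-regular
graph. The \emph{excessive index} $\chi'_e(G)$, also called the
perfect matching index, is the least number of perfect matchings of
$G$ whose union is $E(G)$. A \emph{Berge--Fulkerson cover} is a list
of six perfect matchings containing each edge exactly twice. The
Berge--Fulkerson conjecture~\cite{Ful} asks for such a cover in every
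bridgeless cubic graph. It is equivalent to Berge's conjecture that
$\chi'_e\le5$ for all these graphs~\cite{Maz}. The stronger Petersen
coloring conjecture has recently been disproved~\cite{Put,GJ}.

Cubic graphs with $\chi'_e\ge5$ are rare and hard to recognize.
H\"agglund~\cite{Hag} asked whether they have a simple
characterization, and whether any of them other than the Petersen
graph is cyclically 5-edge-connected. Esperet and
Mazzuoccolo~\cite{EM} showed that deciding $\chi'_e\le4$ is
NP-complete, and constructed infinitely many cyclically
4-edge-connected graphs with $\chi'_e=5$. M\'a\v cajov\'a and
\v Skoviera~\cite{MS} gave a much larger family. Unless
$\mathrm{NP}=\mathrm{coNP}$, a good characterization can thus exist
only for restricted classes; see~\cite{KMNS} for results on graphs of
coloring defect~3.

\medskip

Hamiltonian cubic graphs are 3-edge-colorable, so the first case of
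interest is that of a 2-factor with two circuits. Sun~\cite{Sun}
proved $\chi'_e\le5$ for the bridgeless graphs in this class. Fouquet
and Vanherpe~\cite{FV} treated \emph{permutation graphs}, in which
neither circuit has a chord, and showed that four perfect matchings
suffice except for the Petersen graph.

In Section~\ref{sec:four} we answer both of H\"agglund's questions for
the whole class. Such a graph has $\chi'_e\le4$ if and only if it has
no Petersen brick, a condition that can be tested in polynomial time.
The same condition characterizes the existence of a cycle cover of
length $\frac43|E(G)|$. The proof uses a theorem of Campos and
Lucchesi~\cite{CL} to select three edges between the circuits. These
edges play the role of the ``good triples'' of~\cite{FV}, and a
coloring lemma then deals with arbitrary chords.

\medskip

The Berge--Fulkerson conjecture is open in this class. Even for
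permutation graphs, the known results assume further structure, such
as suitable circuits of length 8 or 12~\cite{HZZ,LHZ}. In
Section~\ref{sec:bf} we prove the conjecture when the two circuits are
joined by exactly five edges. This is the smallest case left by the
reduction of the conjecture to cyclically 5-edge-connected
graphs~\cite{MM}. The proof shows that a circuit with five outgoing
edges can be colored like a pentagon, however its chords are arranged.
It therefore applies to 2-factors with any number of such circuits.

We settle neither the Berge--Fulkerson conjecture nor H\"agglund's
second question in general. Section~\ref{sec:open} states what remains.

\paragraph{Notation}
For $X\subseteq V(G)$, the \emph{cut} $\partial X$ is the set of edges
with exactly one end in $X$. Its \emph{shores} are $X$ and
$V(G)\setminus X$, and it is \emph{nontrivial} if neither is a single
vertex. Its two \emph{contractions} are obtained by shrinking one
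shore to a vertex and deleting loops; shrinking $X$ gives $G/X$. A
connected graph is \emph{matching covered} if each edge lies in a
perfect matching. Bridgeless cubic graphs are matching covered. A cut
of a matching covered graph is \emph{tight} if every perfect matching
has exactly one edge in it, and \emph{separating} if both contractions
are matching covered.

By Edmonds' theorem~\cite{Edm}, in a bridgeless cubic graph the vector
with all entries $\frac13$ is a convex combination of perfect
matchings. Hence tight cuts have three edges, and their contractions
are again bridgeless and cubic. We say that $G$ has a \emph{Petersen
brick} if a possibly empty sequence of contractions of tight cuts
turns $G$ into the Petersen graph. Any one tight cut decomposition of
$G$ decides this, and one can be computed in polynomial
time~\cite{Lov}.

\section{Four perfect matchings}\label{sec:four}

We use two known results. The second can also be found in~\cite{LM}.

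\begin{theorem}[Kotzig~\cite{Kot}]\label{th:kotzig}
If a nonempty graph has a unique perfect matching, then some edge of
this matching is a bridge.
\end{theorem}

\begin{theorem}[Campos and Lucchesi~\cite{CL}]\label{th:cl}
Let $G$ be a matching covered graph without nontrivial tight cuts, and
let $C$ be a separating cut that is not tight. Then some perfect
matching has exactly three edges in $C$, unless $G$ is the Petersen
graph up to multiple edges.
\end{theorem}

In the next two lemmas, $G$ is a bridgeless cubic graph with a
2-factor consisting of two odd circuits $D$ and $D'$. We write $M$ for
the complementary perfect matching and $C=\partial V(D)$. Thus
$C\subseteq M$, and $|C|$ is odd and at least 3.

\begin{lemma}\label{lem:sep}
The cut $C$ is separating.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $G'=G/V(D')$. Let $z$ be the new
vertex, and suppose that an edge $xy$ lies in no perfect matching of
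$G'$. Tutte's theorem, applied to $G'-x-y$, gives a set
$B\supseteq\{x,y\}$ such that $G'-B$ has at least $|B|$ odd
components.

If $z\in B$, then $G'-B$ is spanned by what remains of the circuit $D$
after deleting $|B|-1\ge1$ vertices. It has at most $|B|-1$
components, a contradiction.

If $z\notin B$, each odd component of $G'-B$ corresponds to an odd set
of vertices of $G$, since $D'$ is odd. As $G$ is cubic and bridgeless,
each of them sends at least three edges to $B$. But $B$ consists of
vertices of degree 3 and spans the edge $xy$, so at most $3|B|-2$
edges leave it. This is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:three}
Either some perfect matching of $G$ has exactly three edges in $C$, or
$|C|=5$ and $G$ has a Petersen brick.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. The cut $C$ is not tight, because
$C\subseteq M$. Suppose first that $G$ has no nontrivial tight cut. By
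Lemma~\ref{lem:sep} and Theorem~\ref{th:cl}, either the required
matching exists or $G$ is the Petersen graph. In the latter case $D$
and $D'$ are pentagons and $|C|=5$.

Now let $\partial X$ be a nontrivial tight cut. It consists of one
edge of $M$ and two edges of $D\cup D'$. These two edges lie on the
same circuit, say $D$. Choose the shore $X$ to be disjoint from $D'$.
Then $X$ is the vertex set of a subpath of $D$, the number $|X|$ is
odd, and $3\le |X|<|V(D)|$. So $G/X$ has a 2-factor consisting of two
odd circuits, and the cut between them is still $C$. Apply the
induction hypothesis to $G/X$.

A Petersen brick of $G/X$ is one of $G$. It remains to consider a
perfect matching $N$ of $G/X$ with three edges in $C$. Let $e$ be its
edge in $\partial X$. A perfect matching of $G$ through $e$ has no
other edge in $\partial X$, so its edges inside $X$ complete $N$ to a
perfect matching of $G$. None of the added edges lies in $C$.
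\end{proof}

We now look at one circuit at a time. A \emph{chorded circuit} is a
graph $H$ consisting of a circuit $D$ and a set of pairwise disjoint
further edges, its \emph{chords}.

\begin{lemma}\label{lem:unique}
Let $H$ be a chorded circuit in which exactly three vertices
$t_1,t_2,t_3$ are not ends of chords. Suppose that the chords form the
only perfect matching of $H-\{t_1,t_2,t_3\}$. Then $H$ has a proper
3-edge-coloring. In any such coloring, $t_1,t_2,t_3$ miss three
different colors.
\end{lemma}

\begin{proof}
The order of $H$ is odd, so each color is missed by some vertex. This
proves the last assertion. For the first we use induction on the
number of chords. If there is none, $H$ is a triangle.

Otherwise put $T=\{t_1,t_2,t_3\}$. By Theorem~\ref{th:kotzig}, some
chord $e$ is a bridge of $H-T$. The graph $D-T$ consists of at most
three paths, and $e$ joins two different ones. No other chord joins
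these two paths, and a third path cannot be joined to both of them.
Hence one of the two, say $L$, is joined to the other paths by $e$
alone. In particular $|V(L)|$ is odd. Let $y$ be the end of $e$
outside $L$, and assume that $L$ lies between $t_1$ and $t_2$ on $D$.

Delete all chords with an end in $L$, and contract the path $t_1Lt_2$
to a vertex $t$. The result is a chorded circuit $H'$ in which exactly
$t,t_3,y$ are not ends of chords. Any perfect matching of
$H'-\{t,t_3,y\}$ extends, by the deleted chords, to one of $H-T$. So
$H'$ satisfies the hypothesis and has a proper 3-edge-coloring.

Let $\alpha$ and $\beta$ be the colors of the edges at $t$ that were
incident with $t_1$ and $t_2$, respectively, and let $\gamma$ be the
third color. The vertex $y$ misses a color other than $\gamma$, and by
symmetry we may assume it is $\alpha$. Give color $\alpha$ to all
deleted chords. The path $t_1Lt_2$ has even length. Color it
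alternately with $\beta$ and $\gamma$, starting with $\beta$ at $t_1$
and ending with $\gamma$ at $t_2$. This is a proper coloring of $H$.
\end{proof}

\begin{lemma}\label{lem:side}
Let $H$ be a chorded circuit with circuit $D$, and let $t_1,t_2,t_3$
be distinct vertices such that $H-\{t_1,t_2,t_3\}$ has a perfect
matching. Then there are perfect matchings $N_i$ of $H-t_i$, for
$i=1,2,3$, whose union contains $E(D)$.
\end{lemma}

\begin{proof}
Put $T=\{t_1,t_2,t_3\}$. Choose a perfect matching of $H-T$ with as
few chords as possible, and let $Y$ be its set of chords. The vertices
of $T$ and the ends of the edges of $Y$ cut $D$ into paths, which we
call \emph{segments}. The inner vertices of a segment are matched
along $D$, so every segment has odd length. Delete the chords outside
$Y$ and replace each segment by an edge, obtaining a chorded circuit
$H^*$.

Every matching $N^*$ of $H^*$ \emph{lifts} to a matching of $H$ as
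follows. Keep its chords. On a segment belonging to $N^*$, take the
first, third, \dots, last edge. On any other segment, take the second,
fourth, \dots\ edges. The lift misses the same vertices as $N^*$.

A perfect matching of $H^*-T$ other than $Y$ would lift to a perfect
matching of $H-T$ with fewer chords. Thus Lemma~\ref{lem:unique}
applies to $H^*$. Let $N_i$ be the lift of the color class missing
$t_i$. Each segment belongs to one color class and not to the other
two, so all its edges lie in $N_1\cup N_2\cup N_3$.
\end{proof}

We can now prove the characterization.

\begin{theorem}\label{th:four}
Let $G$ be a bridgeless cubic graph having a 2-factor with at most two
circuits. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $\chi'_e(G)\le4$;
\item[(ii)] $G$ has a cycle cover of length $\frac43|E(G)|$;
\item[(iii)] $G$ has no Petersen brick.
\end{enumerate}
\end{theorem}

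Here a \emph{cycle cover} is a family of even subgraphs covering all
edges, and its \emph{length} is the sum of their numbers of edges.

\begin{proof}
The implication (i)$\Rightarrow$(ii) holds in every cubic
graph~\cite{Ste,HLZ}; we recall the argument. If $M_1,\dots,M_4$ cover
$G$, with repetitions allowed, then the edges covered twice form a
perfect matching $N$. The even subgraphs $N\bigtriangleup M_i$ cover
the edges of $N$ twice and all other edges once.

Assume (ii). At each vertex the three edges are covered an even number
of times in total, hence at least four times. The length is
$\frac43|E(G)|$ exactly when this total is always four, that is, when
the edges of a perfect matching are covered twice and all others once
(see~\cite{EM}). Contracting a shore of a tight cut preserves this
property. The Petersen graph has no cycle cover of length
20~\cite{BGHM}, so (iii) follows.

Assume (iii). If all circuits of the 2-factor are even, $G$ is
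3-edge-colorable. Otherwise the 2-factor consists of two odd circuits
$D$ and $D'$. By Lemma~\ref{lem:three}, some perfect matching has
exactly three edges $t_1t_1'$, $t_2t_2'$, $t_3t_3'$ between them, where
$t_i\in V(D)$ and $t_i'\in V(D')$. Lemma~\ref{lem:side} therefore
applies to the subgraphs induced by $V(D)$ and by $V(D')$, and gives
matchings $N_i$ and $N_i'$. The three sets
$N_i\cup N_i'\cup\{t_it_i'\}$ are perfect matchings of $G$, and they
cover $D\cup D'$. The complement of the 2-factor covers the remaining
edges.
\end{proof}

In a cubic graph, both shores of a nontrivial cut with three edges
contain a circuit. A cyclically 4-edge-connected cubic graph thus has
no nontrivial tight cut, and we obtain the following.

\begin{corollary}\label{cor:c4}
The Petersen graph is the only cyclically 4-edge-connected cubic graph
with $\chi'_e\ge5$ that has a 2-factor with at most two circuits.
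Every other cyclically 4-edge-connected cubic graph $G$ with such a
2-factor has a cycle cover of length $\frac43|E(G)|$.
\end{corollary}

The number two is best possible. H\"agglund's graph on 34 vertices is
cyclically 4-edge-connected and has $\chi'_e=5$~\cite{Hag,EM}. We show
that it has a 2-factor with three circuits, using its description
in~\cite{EM}. For $i\in\mathbb Z_3$, let $H_i$ be a Petersen graph
minus two adjacent vertices $x_i,y_i$, whose other neighbors are
$x_i^0,x_i^1$ and $y_i^0,y_i^1$, respectively. Add vertices
$a_i,b_i,c_i$ and $u$. Join $a_i$ to $x_{i+1}^0$ and $y_{i-1}^0$, join
$b_i$ to $x_{i+1}^1$ and $y_{i-1}^1$, and join $c_i$ to $a_i,b_i,u$.

The Hamiltonian circuit of a vertex-deleted Petersen graph gives a
Hamiltonian path $R$ of $H_0$ from $x_0^1$ to $x_0^0$. The 2-factors
of the Petersen graph give two further partitions. The vertices of
$H_1$ split into a pentagon and a path $S$ on three vertices from
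$x_1^1$ to $y_1^1$. Those of $H_2$ split into two paths on four
vertices, $Q$ from $x_2^0$ to $x_2^1$ and $Q'$ from $y_2^0$ to
$y_2^1$. The pentagon and the circuits
\[
c_1\,a_1\,Q\,b_1\,c_1
\qquad\text{and}\qquad
u\,c_0\,a_0\,Q'\,b_0\,S\,b_2\,R\,a_2\,c_2\,u
\]
form a 2-factor, with lengths 5, 7 and 22.

\section{Berge--Fulkerson covers}\label{sec:bf}

A Berge--Fulkerson cover is the same as an assignment of two colors
out of six to each edge, such that the three pairs at each vertex are
disjoint. We construct such an assignment on one circuit of a 2-factor
at a time. A rotation argument supplies two of the colors, and a
counting argument supplies the other four. We begin with the counting.

Let $K=\mathbb Z_2^2$, let $K^*=K\setminus\{0\}$, and put
$\langle x,y\rangle=x_1y_2+x_2y_1\in\mathbb Z_2$. For $x\in K^*$ we
have $\langle x,y\rangle=0$ if and only if $y\in\{0,x\}$. Given a
simple graph $\Gamma$ and a map $z\colon V(\Gamma)\to K^*$, let
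\[
d_v(z)=\sum_{w\sim v}\langle z(v),z(w)\rangle\in\mathbb Z_2 .
\]
This is the parity of the number of neighbors $w$ of $v$ with
$z(w)\ne z(v)$. In particular $\sum_v d_v(z)=0$.

The next lemma is a variant of the parity argument with three-valued
variables in Ulyanov's proof of Sabidussi's compatibility
conjecture~\cite{Uly}. We give a full proof.

\begin{lemma}\label{lem:even}
Let $U\subseteq V(\Gamma)$, and fix the values of $z$ outside $U$. Let
$\varepsilon_v\in\mathbb Z_2$, for $v\in U$, be not all zero. Then the
number of extensions of $z$ with $d_v(z)=\varepsilon_v$ for all
$v\in U$ is even.
\end{lemma}

\begin{proof}
Modulo 2, this number equals
\[
\sum_z\ \prod_{v\in U}
\Bigl((1+\varepsilon_v)+\sum_{w\sim v}\langle z(v),z(w)\rangle\Bigr).
\]
Expand the product. In each term, every $v\in U$ chooses either its
constant or an arc from $v$ to a neighbor. We sum each term over $z$.

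Suppose that some vertex $v$ is the tail of an arc and the head of
none. Then $z(v)$ occurs in a single factor, and the term sums to zero
because $\sum_{x\in K^*}\langle x,y\rangle=0$. In the remaining terms
every tail is also a head. The arcs have distinct tails, so they form
disjoint directed cycles in $U$.

Terms with a cycle of length at least 3 cancel in pairs: reverse the
first such cycle, in a fixed ordering of the vertex sets. A cycle of
length 2 contributes the factor
$\sum_{x,y\in K^*}\langle x,y\rangle^2$, a sum of six ones, which is
zero. Only the term without arcs is left. It contains the factor
$\prod_{v\in U}(1+\varepsilon_v)=0$.
\end{proof}

\begin{lemma}\label{lem:edge}
If $ef$ is an edge of a simple graph $\Gamma$, then there is a map
$z\colon V(\Gamma)\to K^*$ such that $d_v(z)=1$ exactly for
$v\in\{e,f\}$.
\end{lemma}

\begin{proof}
Let $n(\Gamma)$ be the number of such maps. We prove that
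$n(\Gamma)\equiv6\pmod{12}$. If $ef$ is the only edge, then
$n(\Gamma)=6\cdot3^{|V(\Gamma)|-2}$, as claimed. It therefore suffices
to show that $n(\Gamma)\equiv n(\Gamma')\pmod{12}$ whenever $\Gamma'$
is obtained by deleting an edge $ij\ne ef$.

A map with $z(i)=z(j)$ is counted for both graphs or for neither. The
conditions are invariant under permutations of $K^*$, so the six
choices of distinct values $z(i),z(j)$ contribute equally. Fix one of
them. Let $W$ be the set of its extensions that satisfy the condition
at every vertex other than $i$ and $j$; this set is the same for both
graphs.

Let $z\in W$. Since $\sum_vd_v(z)=0$, in either graph the conditions
at $i$ and $j$ both hold or both fail. Deleting $ij$ changes $d_i(z)$,
so $z$ is counted for exactly one of $\Gamma$ and $\Gamma'$. Hence
\[
n(\Gamma)-n(\Gamma')\equiv6|W|\pmod{12}.
\]
At least one of $e,f$ lies outside $\{i,j\}$. Lemma~\ref{lem:even},
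with $U=V(\Gamma)\setminus\{i,j\}$, shows that $|W|$ is even.
\end{proof}

We turn to the rotation. A \emph{five-legged circuit} consists of a
circuit $D=x_0x_1\cdots x_{n-1}x_0$ and a set $A$ of further edges,
exactly one at each vertex. Five edges of $A$, the \emph{legs}, have
only one end on $D$, and the others are chords. Thus $n$ is odd.
Indices are taken modulo $n$. For each $i$, consider the ordered list
\[
B_i=(x_{i+1}x_{i+2},\ x_{i+3}x_{i+4},\ \dots,\ x_{i-2}x_{i-1}),
\]
whose edges form a perfect matching of $D-x_i$.

In $A\cup B_i$, every vertex except $x_i$ has degree 2. So $A\cup B_i$
splits into a path from $x_i$ that ends with a leg, two paths with
legs at both ends, and some circuits. We call the first path the
\emph{tail} and the next two the \emph{strands}. Each strand contains
an edge of $B_i$. An index $i$ is \emph{good} if the first and the
last strand edge in the list $B_i$ lie on different strands.

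\begin{lemma}\label{lem:rotate}
Every five-legged circuit has a good index.
\end{lemma}

\begin{proof}
Suppose not. For a given $i$, call the strand that contains neither
the first nor the last strand edge of $B_i$ the \emph{inner} strand.
We claim that the inner strand $\beta$ for $i$ is also the inner
strand for $i+2$.

The list $B_{i+2}$ arises from $B_i$ by removing its first edge
$x_{i+1}x_{i+2}$ and appending $x_ix_{i+1}$. If the removed edge lies
on no strand, then the strands and the order of their edges do not
change, and the claim holds.

Otherwise the removed edge lies on the strand $\alpha\ne\beta$, and
$\beta$ remains a strand. The other new strand consists of the old
tail, the edge $x_ix_{i+1}$, and the component of
$\alpha-x_{i+1}x_{i+2}$ containing $x_{i+1}$. It contains the last
edge of $B_{i+2}$. Since $i+2$ is not good, it also contains the first
strand edge of $B_{i+2}$. This proves the claim.

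Thus $\beta$ is the inner strand for all of $i,i+2,i+4,\dots$. But
$\beta$ contains an edge of $B_i$, and this edge is the first edge of
one of the lists $B_i,B_{i+2},B_{i+4},\dots$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:star}
The edges of a five-legged circuit can be given pairs of colors from a
set of six, so that the three pairs at each vertex are disjoint and
one color $a$ appears exactly on the edges of $A$. In any such
assignment, each of the other five colors appears on exactly one leg.
\end{lemma}

\begin{proof}
Since $n$ is odd, every color appears on at least one leg. The five
legs have only five places for colors other than $a$, which proves the
last assertion.

Fix a good index $i$, name the strands $\alpha_1,\alpha_2$, and orient
each of them. Removing the strand edges from $D$ leaves a set of
paths, which we call \emph{gaps}. Each vertex $p$ of a strand is an
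end of exactly one gap $g(p)$. The inner vertices of gaps lie on no
strand. The gap $e$ through $x_i$ has even length, and every other gap
has odd length. As $i$ is good, $e$ has one end on each strand.

For distinct gaps $g$ and $h$, let $m(g,h)$ count the pairs $(p,q)$
such that $p$ is an end of $g$, $q$ is an end of $h$, and $q$ precedes
$p$ on a strand containing both. If $n_j(g)$ is the number of ends of
$g$ on $\alpha_j$, then
\[
m(g,h)+m(h,g)=n_1(g)n_1(h)+n_2(g)n_2(h).
\]
This number is even, because $n_1(g)+n_2(g)=n_1(h)+n_2(h)=2$. So we
may define a simple graph $\Gamma$ whose vertices are the gaps and one
extra vertex $f$, as follows. Two gaps $g,h$ are adjacent if $m(g,h)$
is odd, and $f$ is adjacent to the gaps with one end on each strand.
Then $ef$ is an edge of $\Gamma$. Let $z$ be given by
Lemma~\ref{lem:edge}.

Give each strand edge a value in $K$. The first edge of $\alpha_1$ has
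value $0$, and the first edge of $\alpha_2$ has value $z(f)$. On
passing through a vertex $p$ of a strand, the value increases by
$z(g(p))$. Let $c(p)$ be the value of the strand edge entering $p$.
The two strand edges at $p$ have distinct values, which form the pair
\[
S(p)=c(p)+\{0,z(g(p))\}.
\]
If a gap $g$ has ends $p$ and $p'$, then by construction
\[
c(p)+c(p')\in\sum_{w\sim g}z(w)+\{0,z(g)\},
\]
where the sum runs over the neighbors of $g$ in $\Gamma$. Hence
$\langle z(g),c(p)+c(p')\rangle=d_g(z)$. It follows that $S(p)=S(p')$
if $g\ne e$, and that $S(p)$ and $S(p')$ are complementary in $K$ if
$g=e$.

Our six colors are $a$, $b$ and the four elements of $K$. Assign pairs
as follows:
\begin{itemize}
\item a strand edge of value $c$ gets $\{a,c\}$ if it lies in $A$, and
  $\{b,c\}$ if it lies in $B_i$;
\item an edge of $A$ on neither strand gets $\{a,b\}$;
\item the edges of a gap with ends $p,p'$ get $K\setminus S(p)$ and
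  $S(p)$ alternately, starting with $K\setminus S(p)$ at $p$.
\end{itemize}
The last edge of the gap gets $K\setminus S(p)$ if $g\ne e$, and
$S(p)$ if $g=e$. In both cases this pair is $K\setminus S(p')$. So the
three pairs are disjoint at every vertex of a strand. At an inner
vertex of a gap they are $\{a,b\}$ and two complementary pairs from
$K$.
\end{proof}

\begin{theorem}\label{th:bf}
Let $M$ be a perfect matching of a cubic graph $G$ such that
$|\partial V(D)|=5$ for every circuit $D$ of $G-M$. Let $G^*$ be the
5-regular graph obtained by contracting these circuits and deleting
loops. Then $M$ belongs to a Berge--Fulkerson cover of $G$ if and only
if $G^*$ is 5-edge-colorable.
\end{theorem}

\begin{proof}
Each circuit of $G-M$, together with the edges of $M$ meeting it, is a
five-legged circuit. Suppose that $M$ belongs to a Berge--Fulkerson
cover. By the last assertion of Lemma~\ref{lem:star}, the other five
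matchings induce a proper 5-edge-coloring of $G^*$.

Conversely, take a proper edge-coloring $\varphi$ of $G^*$ with five
colors, and let $a$ be a sixth color. Apply Lemma~\ref{lem:star} to
each circuit. Permute the five colors other than $a$, separately on
each circuit, so that every leg $\ell$ receives $\{a,\varphi(\ell)\}$.
The assignments then agree on all edges between circuits. They define
a Berge--Fulkerson cover in which $M$ is the matching of color $a$.
\end{proof}

By K\"onig's theorem, the condition holds whenever $G^*$ is bipartite.
The case in which $G^*$ has two vertices gives the following.

\begin{corollary}\label{cor:bf}
A cubic graph with a 2-factor consisting of two circuits joined by
exactly five edges has a Berge--Fulkerson cover. In particular, so
does every cubic graph $G$ with an induced pentagon $Z$ such that
$G-V(Z)$ is Hamiltonian.
\end{corollary}

Together, the two sections also recover the bound of~\cite{Sun} for
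two circuits, and identify the graphs attaining it.

\begin{corollary}
Let $G$ be a bridgeless cubic graph having a 2-factor with at most two
circuits. If $G$ has a Petersen brick, then $\chi'_e(G)=5$ and $G$ has
a Berge--Fulkerson cover. Otherwise $\chi'_e(G)\le4$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:four} we may assume that $G$ has a Petersen brick,
and then $\chi'_e(G)\ge5$. So the 2-factor consists of two odd
circuits. No perfect matching has exactly three edges between them,
since the proof of Theorem~\ref{th:four} would then give
$\chi'_e(G)\le4$. By Lemma~\ref{lem:three}, the circuits are joined by
exactly five edges, and Corollary~\ref{cor:bf} applies. Any five
members of a Berge--Fulkerson cover cover all edges.
\end{proof}

\section{Open problems}\label{sec:open}

H\"agglund's question on cyclically 5-edge-connected graphs with
$\chi'_e\ge5$ remains open. By Corollary~\ref{cor:c4}, in any example
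other than the Petersen graph every 2-factor has at least three
circuits. Can such an example have a 2-factor with only two odd
circuits?

Corollary~\ref{cor:bf} leaves two cases of the Berge--Fulkerson
conjecture for 2-factors consisting of two odd circuits. If they are
joined by three edges, the problem amounts to the conjecture for cubic
graphs with a circuit missing one vertex, which include all
hypohamiltonian cubic graphs. The case of seven or more edges includes
the unsolved permutation graphs. There, our proof breaks down at the
gluing step, because the colorings of the two circuits can no longer
be matched by a permutation of the colors. Does the perfect matching
complementary to the 2-factor nevertheless belong to a
Berge--Fulkerson cover in this case?

\end{document}
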